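\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\eop{{\ \vrule height 3pt width 3pt depth 0pt}}


\begin{document}

\title[Blow up for the viscous generalized Proudman--Johnson equation]{Finite time blow up for the generalized Proudman--Johnson equation with viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Proudman--Johnson equation, flows with infinite energy, blow up
\\
\indent 2020 {\it Mathematics Subject Classification.} 35B44, 35Q35, 35K58.}

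\begin{abstract}
We study the viscous generalized Proudman--Johnson equation on the circle, a family with one parameter $a$ which contains the stagnation point solutions of the Navier--Stokes equations and the Burgers equation. Chen and Okamoto proved that all solutions are global for $-3\leq a\leq1$, and the computations of Okamoto and Zhu suggested that this range is sharp. We show that it is. For every $a>1$ and every $a<-3$, each datum in an open and dense set of smooth functions blows up in finite time once the viscosity is small or, equivalently, once its amplitude is large. No symmetry is assumed. We obtain the rate of blow up, its stability under perturbations of the datum, and the convergence of the blow up time to the inviscid one.
\end{abstract}

\maketitle

\section{Introduction}

A plane flow with stream function $yf(x,t)$ has velocity $(f,-yf_x)$ and infinite energy. For such flows the Navier--Stokes system reduces to a single equation for $f$, named after Proudman and Johnson \cite{pj}. Okamoto and Zhu \cite{oz} placed a real parameter $a$ in front of the stretching term:
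\begin{equation}\label{gpj}
f_{txx}+ff_{xxx}-af_xf_{xx}=\nu f_{xxxx},\qquad f(x,0)=f_0(x).
\end{equation}
We take $\nu>0$, $x\in\TT=\RR/2\pi\mathbb Z$ and $f$ with mean zero, and we call this problem GPJ. The value $a=(3-n)/(n-1)$ describes axisymmetric Navier--Stokes flows in $\RR^n$, so that $a=1$ is the plane case. The value $a=-2$ gives the viscous Hunter--Saxton equation, and $a=-3$ gives the Burgers equation differentiated twice. We say that GPJ is sub-critical if $-3<a<1$, critical if $a=-3$ or $a=1$, and super-critical otherwise.

In \cite{cisy} Childress, Ierley, Spiegel and Young found singular solutions for $a=1$ and $\nu=0$, and reported numerical blow up for $\nu>0$. Chen and Okamoto \cite{co1} proved later that the viscous solutions are in fact global. For general $a$ the inviscid equation can be integrated along trajectories. Sarria and Saxton \cite{ss} showed in this way that smooth periodic data with non-degenerate extrema of $f_0'$ blow up when $a<-1$ or $a>1$ (see also \cite{oka}).

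With viscosity no such formula is available. The computations in \cite{oz} indicated that GPJ is globally well posed for $-3\leq a\leq 1$, and that large solutions blow up for $a>1$ and for $a<-3$. The first half of this picture was proved in \cite{co2}. Concerning the second half, blow up is known for the equation without transport, which is the formal limit $|a|\to\infty$ (see \cite{bds}). Recently, Guo and Jiu \cite{gj} studied the regime where $a$ is close to $1$, and constructed there smooth solutions which blow up for $a>1$, with and without viscosity. As far as we know, the rest of the range $a>1$ and the whole range $a<-3$ were open. We settle both, and we show that blow up is the generic behavior at high Reynolds number.

We now write \eqref{gpj} as a second order equation. Let
$$
\mu=\frac{|a+1|}2,\qquad \sigma=\begin{cases}\ \ 1&\hbox{if }a\geq-1,\\ -1&\hbox{if }a<-1,\end{cases}\qquad v=\sigma f_x,
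$$
and denote by $\av{\cdot}$ the mean over $\TT$. One integration gives
\begin{equation}\label{v}
v_t+fv_x=\mu v^2-I(t)+\nu v_{xx},\qquad f_x=\sigma v,\qquad I=(\mu+\sigma)\av{v^2},
\end{equation}
where $I$ is determined by $\av v=0$. The super-critical case is exactly $\mu>1$. The maximum $M(t)$ of $v$ is driven by $\mu M^2$ and is opposed by both $I$ and the viscosity. Each of these two terms can be as large as $M^2$, so the outcome depends on the shape of $v$.

A similar reduction appears in the work of Castro, C\'ordoba, Gancedo and Orive \cite[Section 6]{ccgo}, who used a stream function of the same form for a fluid in a porous medium. They obtained an equation with a non-local term which preserves the zero mean, and a Riccati inequality for the maximum shifted by a suitable function of time. They also observed that the mode $r(t)\cos x$ blows up in spite of the diffusion: it keeps its shape, so both the non-local term and the diffusion are determined by its amplitude. For GPJ that mode is invariant only when $a=1$, and then it decays. We control the shape of $v$ by an inequality which resembles the identity $v_x^2=(M-v)(v+M)$ of the cosine,
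\begin{equation}\label{shape}
v_x^2\geq 4k^2(M-c)(M-v)\Big(\frac{v-c}{M-c}\Big)^{2\gamma}\qquad\hbox{where }v>c.
\end{equation}
Here $c(t)$ is a supersolution of the Riccati equation of \eqref{v}, and the cosine corresponds to $c=-M$ and $\gamma=k=1/2$. The main point is that, for $\gamma=1$ and $\gamma=3/2$, the best constant $k(t)$ in \eqref{shape} obeys a differential inequality in which $I$ does no harm. A large $k$ means a narrow peak, and a narrow peak makes $I$ small.

Several of the tools are classical. Comparing the slope of a solution with a function of its value goes back to the Crocco variables of boundary layer theory and, in blow up problems, to Friedman and McLeod \cite{fm}. The Sturm theorem on zeros \cite{ang} was applied to the Proudman--Johnson equation in \cite{co1}. For $a<-3$ we also prove an estimate of the type of Aronson--B\'enilan \cite{ab} and Li--Yau \cite{ly}.

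Section 2 contains the local theory and, for completeness, a short proof of the global existence theorem of \cite{co2}.

In section 3 we show that a single hump of $v$ persists in time, and we derive the inequalities for $k$.

In section 4 we prove the main result, theorem~\ref{main}. If $\mu>1$ and $v_0$ has a unique, non-degenerate, point of maximum, then for small $\nu$ the solution blows up at a finite time $T$, and $\|f_x\|_{L^\infty}$ is comparable to $(T-t)^{-1}$. Hence all the solutions of GPJ are global if and only if $-3\leq a\leq1$.

In section 5 we identify the limit of $T$ as $\nu\to0$.

\section{Strong solutions}

All the data are smooth. We write $v^\pm=\max(\pm v,0)$ and
$$
M(t)=\max_x v,\qquad m(t)=-\min_x v,\qquad b(t)=\max\{-v_{xx}(x,t):\ v(x,t)=M(t)\}\geq0 .
$$
A subscript $0$ denotes the value at $t=0$. Since $\av v=0$, we have $\av{v^+}=\av{v^-}$, and $m>0$ whenever $M>0$. Differentiating \eqref{v} we get
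\begin{align}
v_{xt}+fv_{xx}&=(2\mu-\sigma)vv_x+\nu v_{xxx},\label{vx}\\
v_{xxt}+fv_{xxx}&=2(\mu-\sigma)vv_{xx}+(2\mu-\sigma)v_x^2+\nu v_{xxxx}.\label{vxx}
\end{align}

\begin{proposition}\label{local}
GPJ has a unique smooth solution on a maximal interval $[0,T)$. If $T<\infty$, then $\int_0^T\|f\|_{L^\infty}^2dt=\infty$, and neither $M$ nor $m$ is bounded on $[0,T)$.
\end{proposition}

\noindent {\bf Proof.} On functions with mean zero, the map $v\mapsto\mu v^2-fv_x-I$ is locally Lipschitz from $H^1$ to $L^2$. The standard theory of semilinear parabolic equations gives a unique smooth solution, which continues as long as $\|v_x\|_{L^2}$ is bounded. By \eqref{vx} and $\int vv_x^2=-2\sigma\int fv_xv_{xx}$,
$$
\frac d{dt}\|v_x\|_{L^2}^2=(4\mu-\sigma)\int_\TT vv_x^2\,dx-2\nu\|v_{xx}\|_{L^2}^2\leq\frac C\nu\|f\|_{L^\infty}^2\|v_x\|_{L^2}^2 .
$$
We conclude by the Gronwall inequality and $\|f\|_{L^\infty}\leq\|v\|_{L^1}\leq4\pi\min(M,m)$.\quad\eop

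\begin{lemma}\label{basic}
The functions $M$ and $m$ are locally Lipschitz and, for almost every $t$,
\begin{equation}\label{Mm}
M'=\mu M^2-I-\nu b,\qquad m'\leq I-\mu m^2 .
\end{equation}
Moreover,
\begin{equation}\label{L2}
\av{v^2}\leq mM,\qquad\av{v^2}\leq(M+m)\av{v^+}.
\end{equation}
If $\mu>1$ and we set $\tau(t)=\int_0^tM\,dt'$ and $B_0=\max(-v_0'')$, then
\begin{equation}\label{B}
-v_{xx}\leq B(t):=B_0e^{2(\mu-\sigma)\tau},\qquad M+m\leq5B .
\end{equation}
\end{lemma}

\noindent {\bf Proof.} At a time where $M$ is differentiable, $M'=v_t$ at every point of maximum, and the same holds for the minimum. This gives \eqref{Mm}. The inequalities \eqref{L2} follow from $\av{(M-v)(v+m)}\geq0$ and from $v^2\leq Mv^++mv^-$. The first bound in \eqref{B} is the maximum principle for \eqref{vxx}, because $\mu-\sigma$ and $2\mu-\sigma$ are positive. The Taylor formula at a point of maximum then gives $M+m\leq\pi^2B/2$.\quad\eop

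\begin{theorem}[Chen and Okamoto \cite{co2}]\label{global}
If $-3\leq a\leq1$, then $T=\infty$ for every datum.
\end{theorem}

\noindent {\bf Proof.} For $-3\leq a<-1$ we have $I\leq0$, so $m$ does not increase by \eqref{Mm}. For $a\geq-1$ we have $v=f_x$ and $2\mu-1=a$. If $g\geq0$ satisfies
$$
g_t+fg_x\leq-q^{-1}f_xg+\nu g_{xx},\qquad 1\leq q\leq\infty,
$$
in the weak sense, then $\|g\|_{L^q}$ does not increase. For $-1\leq a\leq0$ this applies to $g=|v_x|$ with $1/q=-a$, by \eqref{vx}. For $0<a\leq1$ it applies to $g=(v_{xx})^-$ with $1/q=1-a$, by \eqref{vxx}, and $\|v_{xx}\|_{L^1}=2\|g\|_{L^1}$. In every case $m$ is bounded, and proposition~\ref{local} finishes the proof.\quad\eop

\section{The shape of the maximum}

From now on $\mu>1$. In particular $I\geq0$.

\begin{definition}
A function $v$ on $\TT$ has a single hump above the level $c$ if it has exactly one critical point in $\{v\geq c\}$, and this point is a non-degenerate maximum. A Lipschitz function $c(t)$ on $[0,t_1]$, with $t_1<T$, is an admissible level if $0\leq c<M$, $v_0$ has a single hump above $c(0)$, and
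$$
E:=c'-\mu c^2+I\geq0\qquad\hbox{for almost every }t .
$$
\end{definition}

We use the Sturm theorem in the following form.

\begin{theorem}[Angenent \cite{ang}]\label{sturm}
Let $\Gamma$ be the circle or a closed interval. Let $z$ be a smooth solution of $z_t=\nu z_{xx}+\alpha_1z_x+\alpha_2z$ on $\Gamma\times[t_-,t_+]$, with smooth coefficients and $z(\cdot,t_-)\not\equiv0$. If $\Gamma$ is an interval, assume that $z$ never vanishes at its ends. Then the number $Z(t)$ of zeros of $z(\cdot,t)$ is finite and non-increasing for $t>t_-$. If $z(\cdot,t)$ has a multiple zero, then $Z(t')>Z(t'')$ whenever $t_-<t'<t<t''\leq t_+$.
\end{theorem}

\begin{lemma}\label{hump}
If $c$ is admissible on $[0,t_1]$, then $v(\cdot,t)$ has a single hump above $c(t)$ for all $t\in[0,t_1]$.
\end{lemma}

\noindent {\bf Proof.} Fix $t_2\in(0,t_1]$ and $h_2\in[c(t_2),M(t_2)]$, and solve
$$
h'=\mu h^2-I,\qquad h(t_2)=h_2 .
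$$
Since $(h-c)'\leq\mu(h+c)(h-c)$, we have $h\geq c$ for $t\leq t_2$. Since $h'\geq-I$, the function $h$ is also bounded above for $t\leq t_2$. So it is defined on $[0,t_2]$, and a little beyond. The difference $z=v-h$ solves
$$
z_t+fz_x=\mu(v+h)z+\nu z_{xx}.
$$
As $h(0)\geq c(0)$, the function $z(\cdot,0)$ has at most two zeros counted with multiplicity. By continuity in $C^2$ we get $Z(t)\leq2$ for small $t$, and by theorem~\ref{sturm} for all later times.

If $h_2<M(t_2)$, then $z(\cdot,t)$ changes sign for $t$ near $t_2$, because $\min v<0\leq h_2$. Hence $Z=2$ on both sides of $t_2$, and the zeros at time $t_2$ are simple. Thus $v(\cdot,t_2)$ takes every value in $[c,M)$ exactly twice, with $v_x\neq0$. It takes the value $M$ at most twice, and in fact only once, since otherwise a slightly lower value would be taken four times.

It remains to see that the maximum is non-degenerate. Let $\Gamma$ be a small closed arc centered at it. For $t$ near $t_2$, the derivative $v_x$ has opposite signs at the ends of $\Gamma$. For $t<t_2$ near $t_2$ we also have $v>c$ on $\Gamma$. By the previous paragraph, $v_x$ has exactly one zero in $\Gamma$ just before $t_2$, and it has at least one just after. Theorem~\ref{sturm}, applied to \eqref{vx}, shows that the zero at time $t_2$ is simple.\quad\eop

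\smallskip

Let $c$ be admissible. By lemma~\ref{hump}, the point of maximum $x_M(t)$ and the functions $M$ and $b>0$ are smooth. The set $J(t)=\{v>c\}$ is an arc, which we regard as an interval of $\RR$. On it we write
$$
s=M-v,\qquad w=v-c,\qquad d=M-c=s+w,\qquad P=\hbox{sign}(x-x_M)\sqrt s,\qquad p=P_x .
$$
By the Taylor formula, $s$ is $(x-x_M)^2$ times a smooth positive function. So $P$ is smooth in $(x,t)$, $p>0$ on the closure of $J$, and $p(x_M)^2=b/2$. For $\gamma\geq1$ we define
$$
R=\frac p{\sqrt d}\Big(\frac dw\Big)^\gamma,\qquad k_\gamma(t)=\min_{x\in J(t)}R(x,t)>0 .
$$
Since $v_x^2=4sp^2$, this is the best constant in \eqref{shape}. Note also that, by \eqref{Mm},
\begin{equation}\label{d}
(\log d)'=\mu(M+c)-\frac Ed-\frac{\nu b}d .
\end{equation}
The next lemma is the key estimate.

\begin{lemma}\label{key}
Let $c$ be an admissible level. Then
\begin{equation}\label{mass}
\av{v^+}\leq c+\frac d{2k_\gamma}\qquad\hbox{for }\gamma=1\hbox{ and }\gamma=\tfrac32 .
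\end{equation}
The functions $k_\gamma$ are Lipschitz and, for almost every $t$,
\begin{align}
\big(\log(d\,k_{3/2}^2)\big)'&\geq2(\mu-1)M-9\,\frac{\nu b}d&&\hbox{if }\sigma=1,\label{kplus}\\
(\log k_1)'&\geq c-5\nu k_1^2&&\hbox{if }\sigma=-1.\label{kminus}
\end{align}
\end{lemma}

\noindent {\bf Proof.} The function $\zeta=P/\sqrt w$ vanishes at $x_M$. It satisfies $1+\zeta^2=d/w$ and $\zeta_x=pd/w^{3/2}\geq k_{3/2}\geq k_1$. Therefore
$$
w\leq\frac d{1+k_\gamma^2(x-x_M)^2}\quad\hbox{on }J,\qquad\int_Jw\,dx\leq\frac{\pi d}{k_\gamma},
$$
which gives \eqref{mass}.

Let $D=\pa_t+f\pa_x$. From \eqref{v} and \eqref{Mm} we get $Ds=\mu s(2M-s)+\nu(s_{xx}-b)$, that is,
$$
DP=\frac\mu2P(2M-P^2)+\nu(P_{xx}+H),\qquad H=\frac{p^2-b/2}P .
$$
The function $H$ is smooth, because its numerator vanishes at $x_M$. Differentiating in $x$ and using $f_x=\sigma v$, we find
$$
D\log p=\mu M-\frac{3\mu}2s-\sigma v+\nu\,\frac{p_{xx}+H_x}p .
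$$
On the other hand,
$$
D\log w=\mu(v+c)-\frac Ew+\nu\,\frac{w_{xx}}w .
$$
Combining these two identities with \eqref{d}, we obtain
\begin{equation}\label{DR}
D\log R=\frac\mu2d+\Big(\gamma-\frac32\Big)\mu s-\sigma v+E\Big(\frac\gamma w-\frac{2\gamma-1}{2d}\Big)+\nu W,
\end{equation}
where
$$
W=\frac{p_{xx}+H_x}p-\gamma\frac{w_{xx}}w-\Big(\gamma-\frac12\Big)\frac bd .
$$
Since $w\leq d$, the term with $E$ in \eqref{DR} is at least $E/(2d)$.

We write $k=k_\gamma$. As $R\to\infty$ at the ends of $J$, the minimum is attained where $w$ is bounded below, uniformly on $[0,t_1]$. So $k$ is Lipschitz and, for almost every $t$, $(\log k)'$ equals $D\log R$ at a point of minimum $x_*$. At that point $(\log R)_x=0$ and $(\log R)_{xx}\geq0$, which means
\begin{equation}\label{touch}
\frac{p_x}p=\gamma\frac{w_x}w=-\frac{2\gamma Pp}w,\qquad\frac{p_{xx}}p-\gamma\frac{w_{xx}}w\geq(\gamma^2-\gamma)\frac{w_x^2}{w^2}\geq0 .
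\end{equation}
Moreover, $R(x_*)=k\leq R(x_M)$ gives
\begin{equation}\label{order}
p(x_*)^2=k^2d\Big(\frac wd\Big)^{2\gamma}\leq k^2w\leq k^2d\leq\frac b2 .
\end{equation}
We claim that
\begin{equation}\label{W}
W(x_*)\geq-(4\gamma+1)k^2-(\gamma-1)\frac bd .
\end{equation}
If $x_*\neq x_M$, then by \eqref{touch}, \eqref{order} and $s\leq d$,
$$
\frac{H_x}p=\frac{2p_x}P+\frac{b/2-p^2}s\geq-\frac{4\gamma p^2}w+\frac{b/2-p^2}d\geq-(4\gamma+1)k^2+\frac b{2d},
$$
and \eqref{W} follows from the inequality in \eqref{touch}. If $x_*=x_M$, then $p_x=0$ there, and the Taylor formula gives $H_x=p_{xx}$. Also $w_{xx}/w=-b/d=-2k^2$. So \eqref{touch} yields
$$
W(x_*)\geq-\Big(2\gamma-\frac12\Big)\frac bd=-(2\gamma+1)k^2-(\gamma-1)\frac bd ,
$$
and the claim is proved.

For $\sigma=-1$ and $\gamma=1$, the first three terms on the right of \eqref{DR} add up to $\mu w/2+v\geq c$. With \eqref{W} this gives \eqref{kminus}. For $\sigma=1$ and $\gamma=3/2$ we use $v\leq M$ and $k^2\leq b/(2d)$ to get
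$$
2(\log k)'\geq\mu d-2M+\frac Ed-8\,\frac{\nu b}d .
$$
Adding \eqref{d} we obtain \eqref{kplus}.\quad\eop

\section{Blow up}

The purpose of this section is to prove the following result.

\begin{theorem}\label{main}
Let $a>1$ or $a<-3$, and let $f_0\in C^\infty(\TT)$ have mean zero. Suppose that $(a+1)f_0'$ attains its maximum at exactly one point, and that $f_0'''\neq0$ at that point. Then there exist $\nu_0>0$ and $C$ such that, for $0<\nu\leq\nu_0$, the lifespan $T$ of the solution of GPJ is finite and
\begin{equation}\label{rate}
\frac2{|a+1|\,(T-t)}\leq\|f_x(t)\|_{L^\infty}\leq\frac C{T-t},\qquad0\leq t<T .
\end{equation}
The function $f$ itself is unbounded. The constants $\nu_0$ and $C$ can be kept fixed for all smooth data in a $C^3$ neighborhood of $f_0$.
\end{theorem}

The hypothesis on $f_0$ defines an open and dense set. It allows us to fix $c_0\in(0,M_0)$ such that $v_0$ has a single hump above $c_0$. In what follows all the constants are independent of $\nu$, and $\tau$ and $B$ are those of lemma~\ref{basic}. We first prove that $T<\infty$, together with the upper bound in \eqref{rate}.

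\subsection{The case $a>1$.}

Here $\sigma=1$ and $B'=2(\mu-1)MB$. The idea is that the height $d$ of the hump grows faster than $\sqrt B$, so that the viscosity becomes less and less important.

Let $c$ solve $c'=\mu c^2-I$ with $c(0)=c_0$ until it reaches zero, if it ever does, and let $c=0$ afterwards. Thus $E=0$ while $c>0$, and afterwards $E=I$ and $d=M$. We set $k=k_{3/2}$ and
$$
\eta=\min\Big(\frac12,\mu-1\Big).
$$
Let $t_*$ be the supremum of the times $t_1<T$ such that, on $[0,t_1]$, the function $c$ is defined, $d>0$ and
\begin{equation}\label{boot}
\nu B\leq\frac\eta{10}\,e^{-2\eta\tau}d^2 .
\end{equation}
For small $\nu$ we have $t_*>0$. On $[0,t_*)$ the level $c$ is admissible, and since $b\leq B$ and $d\leq M=\tau'$,
\begin{equation}\label{small}
\frac{\nu b}d\leq\frac M{20},\qquad\int_0^t\frac{\nu b}d\,dt'\leq\frac1{20}.
\end{equation}
The estimates below are on $[0,t_*)$.

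\smallskip

{\it Step 1: the hump is narrow when $B/d$ is large.} Integrating \eqref{kplus} and using \eqref{small}, we get
\begin{equation}\label{k1}
k^2\geq\frac B{C_1d},\qquad C_1=\frac{2B_0}{d_0\,k(0)^2}.
\end{equation}
By \eqref{L2} and \eqref{mass}, at every time we have
\begin{equation}\label{E}
\frac Ed\leq(\mu+1)\frac{M+m}{2k},
\end{equation}
because either $E=0$, or $c=0$ and $d=M$.

\smallskip

{\it Step 2: $M$ and $m$ are controlled by $d$.} While $c>0$, \eqref{Mm} and \eqref{d} give $(\log(M/d))'\leq\nu b/d$. Hence
$$
M\leq C_2d,\qquad C_2=2M_0/d_0,
$$
and this is trivial once $c=0$. Next, let $C_3=\max\{m_0/d_0,\,4C_2,\,20C_1(\mu+1)^2\}$. Using $I\leq(\mu+1)mM$ in \eqref{Mm}, together with \eqref{d} and \eqref{small}, we find
$$
\Big(\log\frac md\Big)'\leq\frac{21}{20}M-\mu m+\frac Ed .
$$
Suppose that $m\geq C_3d$ at some time. Then $m\geq4M$. Since $B\geq m/5$, \eqref{k1} gives $k\geq2(\mu+1)$, and \eqref{E} gives $E/d\leq m/2$. So the right hand side above is negative. We conclude that $m\leq C_3d$.

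\smallskip

{\it Step 3: growth.} Let
$$
C_4=4C_1(\mu+1)^2(C_2+C_3)^2,\qquad N=\min(d,B/C_4).
$$
If $d\leq B/C_4$, then $k\geq2(\mu+1)(C_2+C_3)$ by \eqref{k1}, and $E/d\leq d/4\leq M/4$ by \eqref{E} and step 2. In that case \eqref{d} and \eqref{small} give $d'\geq(\mu-\frac12)Md$. On the other hand, $B'=2(\mu-1)MB$ at all times. By the choice of $\eta$ it follows that
\begin{equation}\label{N}
N'\geq(\mu-1+\eta)MN\qquad\hbox{for almost every }t .
\end{equation}
Therefore $d\geq N\geq N_0e^{(\mu-1+\eta)\tau}$, and
$$
\frac{\nu B}{d^2}\leq\frac{\nu B_0}{N_0^2}\,e^{-2\eta\tau}.
$$
If $\nu\leq\eta N_0^2/(20B_0)$, this improves \eqref{boot} by a factor $2$. Since also $d\geq N_0$ and $0\leq c\leq M$, continuity forces $t_*=T$.

Now \eqref{N} implies $N'\geq\eta N^2$ on $[0,T)$. So $T$ is finite and $N(t)\leq1/(\eta(T-t))$. By step 2 and \eqref{B},
$$
\|v\|_{L^\infty}\leq M+m\leq\min\{(C_2+C_3)d,\,5B\}\leq CN,
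$$
which is the upper bound in \eqref{rate}.

\subsection{The case $a<-3$.}

Here $\sigma=-1$ and $I=(\mu-1)\av{v^2}$. The flow now compresses the hump, and $B$ grows faster than $M^2$. So we cannot treat the viscosity as a perturbation, and we need a bound for $\nu b/M^2$ which is smaller than $\mu$. Let $\ell$ solve
$$
\ell'=I-\mu\ell^2,\qquad\ell(0)=m_0+1 .
$$
It is defined and positive on $[0,T)$. The function $V=v+\ell$ satisfies
$$
V_t+fV_x=\mu V(V-2\ell)+\nu V_{xx},
$$
so $V>0$ by the maximum principle. In other words, $m<\ell$.

\begin{lemma}\label{liyau}
Let $\theta=(\mu+1)/2$, and suppose that $\nu\|(\log V_0)''\|_{L^\infty}\leq1$. Then, on $[0,T)$,
$$
\nu(\log V)_{xx}+\theta V+\mu\ell>0 .
$$
In particular, $\nu b\leq(M+\ell)\big(\theta(M+\ell)+\mu\ell\big)$.
\end{lemma}

\noindent {\bf Proof.} Let $\phi=\log V$, so that $\phi_t+f\phi_x=\mu(V-2\ell)+\nu(\phi_{xx}+\phi_x^2)$. We have $f_x=\ell-V$ and $f_{xx}=-V\phi_x$. With $\mathcal L=\pa_t+(f-2\nu\phi_x)\pa_x-\nu\pa_x^2$, we compute
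\begin{align*}
\mathcal L\phi_{xx}&=\big((\mu+2)V-2\ell\big)\phi_{xx}+(\mu+1)V\phi_x^2+2\nu\phi_{xx}^2,\\
\mathcal LV&=\mu V(V-2\ell)-2\nu V\phi_x^2 .
\end{align*}
The function $G=\nu\phi_{xx}+\theta V+\mu\ell$ is positive at $t=0$. In $\mathcal LG$ the terms with $\phi_x^2$ cancel, by the choice of $\theta$. At a point where $G=0$ we substitute $\nu\phi_{xx}=-\theta V-\mu\ell$ and get
\begin{align*}
\mathcal LG&=(\theta V+\mu\ell)\big(2(\mu+1)\ell-V\big)+\theta\mu V(V-2\ell)+\mu\ell'\\
&=\theta(\mu-1)V^2+V\ell+2\mu(\mu+1)\ell^2+\mu\ell' .
\end{align*}
This is positive, because $\ell'\geq-\mu\ell^2$. But $\mathcal LG\leq0$ at a first zero of $G$, so there is none. The last assertion follows by evaluating at a point of maximum of $v$.\quad\eop

\smallskip

We assume that $\nu$ is as small as this lemma requires, and we write
$$
\rho=\frac\ell M,\qquad X=\frac{\nu b}{M^2},\qquad\eta=\frac{\mu-1}8 .
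$$
Since $\theta=\mu-4\eta$, lemma~\ref{liyau} provides $\rho_*\in(0,1)$, depending only on $\mu$, such that
\begin{equation}\label{X}
\rho\leq\rho_*\quad\Longrightarrow\quad X\leq\mu-2\eta .
\end{equation}
We fix the constants
$$
r_0=\frac{c_0}{M_0},\qquad\delta=\min\Big(r_0,\frac{\eta\rho_*}{5\mu}\Big),\qquad\omega=\frac12\min\big(1,\mu(1-r_0)\big),\qquad M_*=M_0e^{-2\mu\rho_0},
$$
and we take the level
$$
c=r(\tau)M,\qquad r(\tau)=\max(r_0e^{-\omega\tau},\delta).
$$
By \eqref{Mm},
\begin{equation}\label{E2}
E=rM^2\Big(\frac{d\log r}{d\tau}+\mu(1-r)-X\Big)+(1-r)I .
\end{equation}
We set $k=k_1$ and choose $\tau_1>0$ so large that
\begin{equation}\label{tau1}
r_0e^{-\omega\tau_1}\leq\delta,\qquad\rho_0e^{-\tau_1/2}<\rho_*,\qquad k(0)e^{\delta\tau_1/2}\geq1/\delta .
\end{equation}

\smallskip

{\it Step 1: the interval $\tau\leq\tau_1$.} Consider the maximal interval of times, starting at $0$, on which $\tau\leq\tau_1$, $M>0$ and $\nu B\leq\omega M^2$. It is not trivial for small $\nu$. On it $X\leq\omega\leq1/2$, and $I\leq(\mu-1)\ell M$ by \eqref{L2}. Hence
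$$
\frac{d\log\rho}{d\tau}=\frac I{\ell M}-\mu\rho-\mu+\frac I{M^2}+X\leq-1-\rho+X\leq-\frac12
$$
and
$$
-\mu\rho\leq\frac{d\log M}{d\tau}=\mu-\frac I{M^2}-X\leq\mu .
$$
It follows that
\begin{equation}\label{phase1}
\rho\leq\rho_0e^{-\tau/2},\qquad M_*\leq M\leq M_0e^{\mu\tau_1}.
\end{equation}
If $\nu B_0e^{2(\mu+1)\tau_1}\leq\omega M_*^2/2$, the condition $\nu B\leq\omega M^2$ holds with room to spare. By proposition~\ref{local}, the solution does not blow up while $M$ is bounded. So the interval ends at a time $t_1<T$ with $\tau(t_1)=\tau_1$, and $t_1\leq\tau_1/M_*$. On $[0,t_1]$ the bracket in \eqref{E2} is at least $-\omega+2\omega-\omega=0$, so $c$ is admissible there.

\smallskip

{\it Step 2: the interval $\tau\geq\tau_1$.} By \eqref{tau1} and \eqref{phase1}, $\rho(t_1)<\rho_*$. Let $[t_1,t_*)$, with $t_*\leq T$, be the maximal interval on which $\rho<\rho_*$ and $M>M_*/2$. On it $r=\delta$, and \eqref{X} gives $X\leq\mu-2\eta\leq\mu(1-\delta)$. By \eqref{E2}, the level $c$ is admissible up to $t_*$. Then \eqref{kminus} gives, on the whole of $[0,t_*)$,
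$$
\frac{d\log k}{d\tau}\geq\delta-\frac{10\nu k^2}{M_*}.
$$
The right hand side is at least $\delta/2$ whenever $k^2\leq\delta M_*/(20\nu)$, and so
$$
k\geq\min\Big(k(0)e^{\delta\tau/2},\ \sqrt{\frac{\delta M_*}{20\nu}}\,\Big).
$$
We take $\nu\leq\delta^3M_*/20$. Then $k\geq1/\delta$ on $[t_1,t_*)$, by \eqref{tau1}. Now \eqref{mass} gives $\av{v^+}\leq2\delta M$. Since $m<\ell<M$, \eqref{L2} yields
$$
I\leq4\mu\delta M^2\leq\tfrac45\eta\rho_*M^2 .
$$
Inserting this and \eqref{X} in \eqref{Mm}, and using $\ell'\leq I$, we obtain
$$
M'\geq\eta M^2,\qquad\rho'\leq\eta M\big(\tfrac45\rho_*-\rho\big).
$$
Thus $M\geq M_*$ and $\rho\leq\max(\rho(t_1),\frac45\rho_*)<\rho_*$, which forces $t_*=T$.

The inequality $M'\geq\eta M^2$ shows that $T\leq t_1+1/(\eta M_*)$, and that
$$
\|v\|_{L^\infty}=M\leq\frac1{\eta(T-t)}\qquad\hbox{on }[t_1,T).
$$
On $[0,t_1]$ the norm $\|v\|_{L^\infty}\leq(1+\rho)M$ is bounded by \eqref{phase1}. As $T$ is bounded independently of $\nu$, the upper bound in \eqref{rate} holds on $[0,T)$.

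\subsection{Conclusion.}

We collect the two cases.

\smallskip

\noindent {\bf Proof of theorem~\ref{main}.} We have shown that $T<\infty$ and that the upper bound in \eqref{rate} holds. By proposition~\ref{local}, $f$ and $M$ are unbounded. Since $M'\leq\mu M^2$, it follows that
\begin{equation}\label{lower}
M(t)\geq\frac1{\mu(T-t)},
\end{equation}
which gives the lower bound.

Finally, the datum enters the constants only through $c_0$, $\|v_0\|_{C^2}$, and positive lower bounds for $d_0$ and $k_1(0)$. A single hump above $c_0$ persists under small $C^2$ perturbations of $v_0$. We have $k_1(0)\geq\min p/\sqrt{d_0}$ with $p^2=v_x^2/(4s)$. Near the maximum $p$ is bounded below by the non-degeneracy, and on the rest of the hump by a lower bound for $|v_x|$. Both bounds are uniform under such perturbations.\quad\eop

\smallskip

If $f$ solves GPJ with viscosity $\nu/A$, then $Af(x,At)$ solves it with viscosity $\nu$. Together with theorem~\ref{global}, this gives the classification suggested in \cite{oz}.

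\begin{corollary}
Let $\nu>0$. All the smooth solutions of GPJ are global if and only if $-3\leq a\leq1$. For any other $a$, and any $f_0$ as in theorem~\ref{main}, the solution with datum $Af_0$ blows up in finite time for all $A\geq\nu/\nu_0$. This applies in particular to $f_0=\sin x$.
\end{corollary}

\begin{remark}
For a fixed $v_0$, the constants $C_1,\dots,C_4$ stay bounded as $a\to1^+$. So in that limit $\nu_0$ can be taken proportional to $a-1$.
\end{remark}

\begin{remark}
The argument uses the periodic boundary conditions, and the non-degeneracy of the maximum through $k(0)>0$. We make no claim about no-slip walls or about degenerate maxima.
\end{remark}

\section{Vanishing viscosity}

For $-3\leq a<-1$ any positive viscosity removes the inviscid singularities of \cite{ss}, by theorem~\ref{global}. In the super-critical case a small viscosity hardly changes even the time at which they appear.

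\begin{theorem}
Let $a$ and $f_0$ be as in theorem~\ref{main}, and let $T_\nu$ be the lifespan of the smooth solution of \eqref{gpj} for $\nu\geq0$. Then $T_0<\infty$ and $T_\nu\to T_0$ as $\nu\to0$.
\end{theorem}

\noindent {\bf Proof.} By \eqref{rate} at $t=0$, the times $T_\nu$ with $0<\nu\leq\nu_0$ lie in a compact subset of $(0,\infty)$. Let $\nu_n\to0$ be such that $T_{\nu_n}\to T_*$, and fix $t_1<T_*$. By \eqref{rate}, the corresponding solutions $v_n$ are uniformly bounded on $[0,t_1]$ for large $n$.

We apply $\pa_x^j$ to \eqref{v}. Since $f_x=\sigma v$, every nonlinear term other than $f\pa_x^{j+1}v$ is a multiple of $\pa_x^iv\,\pa_x^{j-i}v$ for some $0\leq i\leq j$. The Gagliardo--Nirenberg inequalities then give
$$
\frac d{dt}\|\pa_x^jv\|_{L^2}^2\leq C_j\|v\|_{L^\infty}\|\pa_x^jv\|_{L^2}^2,\qquad j\geq1,
$$
with $C_j$ independent of $\nu$. So $v_n$ and $\pa_tv_n$ are bounded in every Sobolev space on $[0,t_1]$. A subsequence converges to a smooth solution with $\nu=0$, and such a solution is unique by an $L^2$ estimate for the difference of two of them. Hence $T_0\geq T_*$.

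Passing to the limit in \eqref{lower}, the maximum of the inviscid solution is at least $1/(\mu(T_*-t))$ for $t<T_*$. Therefore $T_0=T_*$. Since the sequence was arbitrary, $T_\nu\to T_0$.\quad\eop

\end{document}
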